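\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,geometry}
\usepackage[title]{appendix}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\les}{\lesssim}

\begin{document}

\title{A short proof of singularity formation for the Poiseuille model of the full Ericksen-Leslie system in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the blowup theorem of Chen, Huang and Xu for an axisymmetric Poiseuille model of nematic liquid crystal flow. The singularity is obtained from one energy inequality for the defect in the Bogomol'nyi equation. The proof also covers the index $k=3$ and improves the upper bound on the blowup rate.
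\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules tend to point in a common direction. The continuum theory of Ericksen \cite{Er} and Leslie \cite{Le} describes it by a velocity $\bu$ and a unit director $\bd$. When the inertia of the director is retained, the Navier-Stokes equations are coupled to a wave map equation. For the one-constant elastic energy and the Leslie coefficients chosen in \cite{CHX}, the system reads
\begin{equation}\label{EL}
\begin{cases}
\dot\bu+\nabla \Pi=\nabla\cdot(\bd\otimes N-N\otimes\bd+D)-\nabla\cdot(\nabla\bd\odot\nabla\bd),\qquad \nabla\cdot\bu=0,\\
\ddot\bd+2N=\Delta\bd+(|\nabla\bd|^2-|\dot\bd|^2)\bd,\qquad |\bd|=1.
\end{cases}
\end{equation}
Here the dot is the material derivative, $\Pi$ is the pressure, $D$ and $\Omega$ are the symmetric and skew parts of $\nabla\bu$, and $N=\dot\bd-\Omega\bd$.

For the local theory and the small data theory of such systems, see \cite{JL}. Large solutions may break down. In one dimension and with unequal elastic constants, Chen, Huang and Liu \cite{CHL} found cusp singularities. In two dimensions, Chen, Huang and Xu \cite{CHX} started from the Poiseuille ansatz
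\[
\bu=(0,0,v(r,t)),\qquad \bd=\big(\sin\phi(r,t)\cos k\theta,\ \sin\phi(r,t)\sin k\theta,\ \cos\phi(r,t)\big)
\]
and studied the model
\begin{equation}\label{model}
\begin{cases}
\displaystyle v_t=\frac1r\big(rv_r+r\phi_t\big)_r,\\[2mm]
\displaystyle \phi_{tt}+2\phi_t=\frac1r(r\phi_r)_r-k^2\frac{\sin 2\phi}{2r^2}-v_r,
\end{cases}
\end{equation}
with initial and boundary values
\begin{equation}\label{ibv}
(v,\phi,\phi_t)|_{t=0}=(v_0,\phi_0,\phi_1),\qquad \phi(0,t)=0,\quad \phi(\infty,t)=\pi .
\end{equation}
Our purpose is to give a simple proof of the following theorem, which is due to them for $k\ge4$.

\begin{theorem}\label{main}
Let $k\ge3$. There are smooth initial values for which the solution of \eqref{model}-\eqref{ibv} has a finite lifespan $T^*$, and $\sup_r|\phi_r(r,t)|\to\infty$ as $t\to T^*$.
\end{theorem}

\begin{remark}
Theorem \ref{detail} specifies the data, the profile and the rate. Both theorems, like those of \cite{CHX}, are statements about \eqref{model}. Since $\nabla v$ points along $(\cos\theta,\sin\theta)$, the ansatz is adapted to \eqref{EL} only for $k=1$. For larger $k$ we take \eqref{model} as given and make no claim about \eqref{EL}.
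\end{remark}

Without $2\phi_t$ and $v_r$, the second equation of \eqref{model} is the equivariant $O(3)$ $\sigma$-model. For that model, the arguments of Christodoulou, Shatah and Tahvildar-Zadeh \cite{CT,ST} exclude concentration at the self-similar scale, and Struwe \cite{St} showed that every singularity carries a harmonic map. Blowup was constructed by Rodnianski and Sterbenz \cite{RS} for $k\ge4$ and by Krieger, Schlag and Tataru \cite{KST} for $k=1$. Rapha\"el and Rodnianski \cite{RR} found stable blowup for every $k$. For $k\ge2$ their inverse length scale is asymptotic to a multiple of $|\ln(T^*-t)|^{1/(2k-2)}/(T^*-t)$. See \cite{Kim,JYZ,Co} for later developments, and \cite{CHXZ} for weak solutions and bubbling in \eqref{model} with $k=1$.

The proof in \cite{CHX} is built on \cite{RS}. It imports a Morawetz estimate, the error estimates that accompany it, and the analysis of a second order equation for the scale. To these it adds weighted estimates for the fluid and decay outside a light cone. None of these ingredients is needed here. Our argument has three parts.

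\begin{enumerate}
\item We work with the defect $q=\phi_r-\frac kr\sin\phi$. It solves an exact wave equation with a positive potential and a quadratic source. The scale is the radius at which $\phi=\pi/2$, and $\phi$ is recovered from $q$ by a first order ODE.
\item Once explicit leading terms are subtracted, only one linear term in that wave equation is too large to be treated as an error. One integration by parts in time gives it a good sign. The resulting inequality, Lemma \ref{key}, implies blowup. The fluid enters only through two unweighted energy estimates.
\item Both bounds on the rate come from the local energy identity, used on two different shrinking discs. In particular, we never compute the nonlinear terms in the equation for the scale.
\end{enumerate}

Several ideas are borrowed. The variable $h$ below is from \cite{CHL,CHX}. The use of the conjugate operator and of its repulsivity in time is from \cite{RS}, and our profile $\Phi$ corresponds to the corrector used there. Replacing the Morawetz estimate by a corrected energy, and relating the rate to a flux, are ideas of \cite{RR}, where they are carried out around truncated self-similar profiles of high order. The equation for $q$ and the recovery of $\phi$ from it were used by Bejenaru, Krieger and Tataru \cite{BKT} to construct global solutions with $k=1$. Soliton parameters are fixed by a point value in \cite{BT}. Lemma \ref{lower} is a version of the classical argument of \cite{CT,ST}. We use no theorem from these papers.

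Section 2 contains the energy estimates, and Section 3 the setup and the detailed theorem. Section 4 defines the scale $\la(t)$ and proves orbital stability. In Section 5 we control $\la(t)$ by a bootstrap, whose main lemma is proved in Section 6. Section 7 gives the blowup and its rate. The local theory is in Appendix A.

\section{Energy estimates}

Throughout, $k\ge3$ is fixed. Unless stated otherwise, $C$ and the constants implicit in $\les$, $\simeq$ and $O(\cdot)$ depend only on $k$. From now on a dot denotes $d/dt$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(r\,dr)$, and define spaces $H$, $\cH^1$, $\cH^2$ by the norms
\[
\|g\|_H^2=\|g_r\|^2+\|g/r\|^2,\qquad \|g\|_{\cH^1}=\|g\|+\|g\|_H,\qquad \|g\|_{\cH^2}=\|g\|_{\cH^1}+\|g_r\|_H .
\]
The norm of $H$ is scale invariant, and integration of $(g^2)_r$ gives
\[
\|g\|_\infty\le\|g\|_H .
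\]
We use this without further mention. For $g\in\cH^2$ we also have $\|g/r\|_\infty\le\|g_r\|_\infty$ and Hardy's inequality $\|g/r^2\|\le\|g_r/r\|$.

Let $L_m=-\partial_r^2-\frac1r\partial_r+\frac{m^2}{r^2}$ be the self-adjoint operator induced by $-\Delta$ on functions $g(r)e^{im\theta}$. Its form domain is $\cH^1$ for $m\ge1$, its domain is $\cH^2$ for $m\ge2$, and $\langle L_1g,g\rangle=\|g\|_H^2$.

Following \cite{CHX}, set $h=\frac1r\int_0^rv(R,t)R\,dR$. Then $v=h_r+h/r$ and $v_r=-L_1h$, and \eqref{model} takes the form
\begin{equation}\label{sys}
h_t+L_1h=\phi_t,\qquad
\phi_{tt}=\frac1r(r\phi_r)_r-k^2\frac{\sin2\phi}{2r^2}+f,\qquad f:=-\phi_t-h_t .
\end{equation}
Let $I(r)=2\arctan(r^k)$. A solution is called \emph{regular} on $[0,T)$ if
\[
(\phi-I,\phi_t,h)\in C\big([0,T);\cH^2\times\cH^1\times D(L_1)\big),\qquad h_t\in L^2_{\rm loc}\big([0,T);\cH^1\big).
\]
The following routine fact is proved in Appendix A.

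\begin{proposition}\label{local}
Data in $\cH^2\times\cH^1\times D(L_1)$ give a unique regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\sup_{t<T^*}\|\phi_r\|_\infty=\infty$.
\end{proposition}

\begin{remark}
The condition on the fluid at the axis is $h(0,t)=0$, as in the analysis of \cite{CHX}. That paper also lists $v(0,t)=0$. By uniqueness, this value cannot be prescribed in addition.
\end{remark}

We introduce
\[
p=\phi_t,\qquad q=\phi_r-\frac kr\sin\phi,\qquad
A_\phi=-\partial_r+\frac{k\cos\phi}{r},\qquad A_\phi^*=\partial_r+\frac{1+k\cos\phi}{r}.
\]
For a regular solution, $p$ and $q$ belong to $C(\cH^1)\cap C^1(L^2)$, and the equation for $\phi$ becomes
\begin{equation}\label{pq}
p_t=A_\phi^*q+f,\qquad q_t=-A_\phi p .
\end{equation}

\begin{lemma}\label{energy}
A regular solution with $h(\cdot,0)=0$ satisfies
\begin{gather}
\|p(t)\|^2+\|q(t)\|^2+\int_0^t\|f\|^2\,ds\le\|p(0)\|^2+\|q(0)\|^2,\label{E1}\\
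\int_0^t\|f\|_H^2\,ds\le4\int_0^t\|p\|_H^2\,ds .\label{E2}
\end{gather}
Moreover, for every positive $C^1$ function $R(t)$,
\begin{equation}\label{flux}
\frac{d}{dt}\int_0^{R}(p^2+q^2)\,r\,dr=R\big[2pq+\dot R\,(p^2+q^2)\big]_{r=R}+2\int_0^Rpf\,r\,dr .
\end{equation}
\end{lemma}

\pf
By \eqref{pq}, $r(p^2+q^2)_t=2(rpq)_r+2rpf$, which gives \eqref{flux}. Integrate the same identity over $(0,\infty)$, and add the heat equation tested against $2h_t$. The terms $\langle p,h_t\rangle$ cancel, so
\[
\frac{d}{dt}\big(\|p\|^2+\|q\|^2+\|h\|_H^2\big)=-2\|p\|^2-2\|h_t\|^2\le-\|f\|^2 .
\]
This proves \eqref{E1}. Testing the heat equation against $h_t$ and $L_1h_t$, which is justified by spectral truncation, gives
\begin{equation}\label{heat}
\frac{d}{dt}\|h\|_H^2+\|h_t\|^2\le\|p\|^2,\qquad
\frac{d}{dt}\|L_1h\|^2+\|h_t\|_H^2\le\|p\|_H^2 .
\end{equation}
The second inequality implies \eqref{E2}.
\endpf

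\section{Basic setup and statement of singularity formation}

Write $g_\la(r)=g(\la r)$ and $\Lambda=r\partial_r$, and set
\[
J=\Lambda I=k\sin I=\frac{2kr^k}{1+r^{2k}},\qquad \Phi=\frac12rJ,\qquad \Psi=\Phi+\Lambda\Phi,\qquad C_0=\|J\|^2 .
\]
Because $k\ge3$, the functions $J$ and $\Lambda J$ lie in $L^1(r\,dr)$, and $\Phi$, $\Psi$, $\Lambda\Psi$ lie in $\cH^1$. When $\la$ is understood, $A$ and $A^*$ denote $A_\phi$ and $A_\phi^*$ with $\phi=I_\la$. From $\Lambda J=kJ\cos I$ and $\Lambda(k\cos I)=-J^2$ we get
\begin{equation}\label{alg}
AJ_\la=0,\qquad A^*\Phi_\la=\la(J+\Lambda J)_\la,\qquad AA^*\Phi_\la=\la\frac{J_\la^3}{r}.
\end{equation}
For any $\phi$, multiplying out the two operators gives
\begin{equation}\label{AA}
A_\phi A_\phi^*=-\partial_r^2-\frac1r\partial_r+\frac{k^2+1+2k\cos\phi}{r^2}+\frac{k\sin\phi}{r}\,q .
\end{equation}
For $\phi=I_\la$ we have $q=0$, and the potential lies between $(k-1)^2/r^2$ and $(k+1)^2/r^2$. Hence
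\begin{equation}\label{coer}
\|A^*g\|\simeq\|g\|_H\qquad\text{for }g\in H .
\end{equation}

\subsection{Main result}

For a small $\ve>0$ we take
\begin{equation}\label{data}
v_0=0,\qquad \phi_0=I_{\la_0}+u_0,\qquad \phi_1=b_0\la_0J_{\la_0}+g_0,\qquad \la_0=\ve^{-4},\quad b_0=\frac{C_0}{\pi}\ve,
\end{equation}
where
\begin{equation}\label{small}
\|u_0\|_{\cH^2}+\|g_0\|_{\cH^1}\le\ve .
\end{equation}

\begin{theorem}\label{detail}
Let $k\ge3$ and let $\ve$ be sufficiently small. The regular solution of \eqref{sys} with data \eqref{data}-\eqref{small} has lifespan $T^*\le C\ve^3$. There is an increasing function $\la\in C^1([0,T^*))$ with $\la(0)=\la_0$ such that $\|\phi_r\|_\infty\simeq\la$ and
\begin{equation}\label{rem}
\phi(r,t)=I(\la(t)r)+u(r,t),\qquad \int_0^\infty\Big(u_t^2+u_r^2+\frac{u^2}{r^2}\Big)r\,dr\le C\ve^2
\end{equation}
on $[0,T^*)$. For every $M>0$ and all $t$ close enough to $T^*$,
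\begin{equation}\label{rate}
\frac{M}{T^*-t}\le\la(t)\le C\,\frac{|\ln(T^*-t)|^{3/7}}{T^*-t}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{CHX} treats the data \eqref{data} for $k\ge4$. It assumes $\langle u_0,J_{\la_0}\rangle=0$, and that a weighted norm stronger than the one in \eqref{small} is at most $c_0\ve$, with $c_0$ small. Its bounds $T^*\le C\ve^{1/2}$ and $\la\le c_0^{1/4}|\ln(T^*-t)|^{1/2}/(T^*-t)$ follow from ours, for every $c_0>0$. The constant in \eqref{rem} is not displayed in that statement. It is present in the estimate proved there \cite[Proposition 4.2]{CHX}, and it cannot be dropped; see Remark \ref{const}.
\end{remark}

\section{The scale $\la(t)$ and orbital stability}

We define the scale and the remainder by
\begin{equation}\label{gauge}
\phi(1/\la,t)=\frac\pi2,\qquad u=\phi-I_\la .
\end{equation}
The normalization $\la(0)=\la_0$ will be restored at the end of Section 7. With this choice, orbital stability is a statement at a fixed time.

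\begin{lemma}\label{orbit}
{\rm(i)} If $g\in H$ and $\langle g,J_\la\rangle=0$, then $\|g\|_H\les\|Ag\|$.

{\rm(ii)} If $\phi-I\in\cH^2$, \eqref{gauge} holds and $\|q\|$ is sufficiently small, then
\[
\|u\|_H\les\|q\|,\qquad \|u/r\|_\infty\les\|q\|_\infty .
\]
\end{lemma}

\pf
By scaling, assume $\la=1$. Consider first a function with $g(1)=0$. We have $Ag=-J(g/J)_r$, and $J(r)/J(s)\le2\min(r/s,s/r)^k$ for $s$ between $1$ and $r$. Thus
\begin{equation}\label{volt}
|g(r)|\le2\left|\int_1^r\min\Big(\frac rs,\frac sr\Big)^k|Ag(s)|\,ds\right| .
\end{equation}
In the variable $x=\ln r$, this implies $|g|\le2e^{-k|x|}*|rAg|$ and $|g|/r\le2e^{-(k-1)|x|}*|Ag|$. Young's inequality and $|g_r|\le|Ag|+k|g|/r$ give
\begin{equation}\label{hardy}
\|g\|_H\les\|Ag\|,\qquad\|g/r\|_\infty\les\|Ag\|_\infty\qquad\text{if }g(1)=0 .
\end{equation}

For (i), write $g=g_1+cJ$ with $g_1(1)=0$. Orthogonality gives $C_0|c|\le\|g_1/r\|\,\|rJ\|$. Since $Ag_1=Ag$, the claim follows from \eqref{hardy}.

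For (ii), note that $u(1)=0$, and that $|Au|\le|q|+ku^2/r$ by Taylor's formula. By \eqref{volt} and the Cauchy-Schwarz inequality, $|u(r)|\le C\|q\|+C\sup u^2$, where the supremum is over the interval between $1$ and $r$. By continuity in $r$, starting from $r=1$, we get $\|u\|_\infty\les\|q\|$. Therefore $|Au|\le|q|+C\|q\|\,|u|/r$. We insert this in \eqref{hardy} and absorb the last term.
\endpf

From now on $(h,\phi)$ is the solution with data \eqref{data}-\eqref{small}. At $t=0$,
\[
q=u_0'-\frac kr(\sin\phi_0-\sin I_{\la_0}),\qquad
q_t=-A_{\phi_0}g_0-\frac kr(\cos\phi_0-\cos I_{\la_0})\,b_0\la_0J_{\la_0}.
\]
Using $|\partial_rI_{\la_0}|\le k/r$ and $\|u_0/r^2\|+\|u_0/r\|_\infty\les\ve$, we find
\begin{equation}\label{init}
\|p(0)\|+\|q(0)\|_{\cH^1}+\|q_t(0)\|\les\ve .
\end{equation}
Now \eqref{E1} and Lemma \ref{orbit} show that, for every $t<T^*$ and every $\la$ satisfying \eqref{gauge},
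\begin{equation}\label{stab}
\|p\|+\|q\|+\|u\|_H\les\ve,\qquad \int_0^{T^*}\|f\|^2\,dt\les\ve^2 .
\end{equation}

\section{Estimates on the trajectory $\la(t)$}

Given $\la$ as in \eqref{gauge}, define $b=\la\langle p,J_\la\rangle/C_0$ and write
\begin{equation}\label{dec}
p=b\la J_\la+P,\qquad q=b^2\la\Phi_\la+W,\qquad q_t=b^3\la^2\Psi_\la+Z .
\end{equation}
Then $\langle P,J_\la\rangle=0$, and $|b|\les\ve$ by \eqref{stab}. The leading terms describe collapse at a constant speed. Indeed, if $\dot b=0$ and $\dot\la=b\la^2$, then $\partial_t(b\la J_\la)=A^*(b^2\la\Phi_\la)$ and $\partial_t(b^2\la\Phi_\la)=b^3\la^2\Psi_\la$. We put
\[
X=\|W\|_H+\|Z\|+b^3\la,\qquad n=X+b^2\la,\qquad \gamma=\dot\la/\la .
\]
Our aim is to propagate the condition
\begin{equation}\label{boot}
b>0,\qquad X\le\ve^{1/2}b\la ,
\end{equation}
under which $b^2\la\le n\les\ve^{1/2}b\la$.

Since $|u_0|\le\ve$, equation \eqref{gauge} has a solution $\la(0)=\la_0(1+O(\ve))$ at $t=0$. We fix one. Since $|g_0|\le\ve$ and $J\in L^1(r\,dr)$, we have $b(0)=b_0(1+O(\ve))+O(\ve/\la_0)$. Together with \eqref{init}, this gives
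\begin{equation}\label{init2}
b(0)\simeq\ve,\qquad X(0)\les\ve^2\la_0 .
\end{equation}

\begin{proposition}\label{traj}
We have $T^*\les\ve^3$. The value $\la(0)$ extends to a $C^1$ solution of \eqref{gauge} on $[0,T^*)$, along which \eqref{boot} holds and
\begin{equation}\label{out}
\dot\la\simeq b\la^2,\qquad \int_0^{T^*}b^{-4}\|f\|\,dt<\infty,\qquad X\les b^3\la\quad\text{whenever }\la\ge\ve^{-10}\la(0).
\end{equation}
\end{proposition}

The proof uses two lemmas. In both, $\la$ is a $C^1$ solution of \eqref{gauge} on a time interval where \eqref{boot} holds.

\begin{lemma}\label{mod}
We have
\begin{gather}
\|q\|_H+\|u/r\|_\infty\les n,\qquad \|P\|_H\les X,\label{m1}\\
\la\le\phi_r(1/\la,t)\le\|\phi_r\|_\infty\les\la,\label{m2}\\
|\gamma-b\la|\les n,\qquad |\dot b|\les bn+\min\big\{\|f\|,\ \la^{-1}\|f\|_H\big\}.\label{m3}
\end{gather}
In particular, $\gamma\simeq b\la$.
\end{lemma}

\pf
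The first bound in \eqref{m1} follows from \eqref{dec} and Lemma \ref{orbit}(ii). Write
\begin{equation}\label{omega}
A_\phi=A+\omega,\qquad A_\phi^*=A^*+\omega,\qquad \omega=\frac kr(\cos\phi-\cos I_\la).
\end{equation}
Since $|\omega|\le k|u|/r$, we have $|\omega|\les\min(n,\ve/r)$. By \eqref{pq} and \eqref{alg}, $AP=-q_t-\omega p$. Lemma \ref{orbit}(i) then gives
\[
\|P\|_H\les\|q_t\|+\|\omega\, b\la J_\la\|+\|\omega P\|\les X+bn+\ve\|P\|_H .
\]
As $bn\les X$, this completes \eqref{m1}. Next, $\phi_r=J_\la/r+O(n)$ and $n\les\ve\la$, which proves \eqref{m2}.

Differentiating \eqref{gauge} gives $p=\gamma\phi_r/\la$ at $r=1/\la$. Since $J(1)=k$, this reads
\[
(\gamma-b\la)(k+q/\la)=P-bq\qquad\text{at }r=1/\la ,
\]
and the first bound in \eqref{m3} follows. Finally, we differentiate $C_0b=\la\langle p,J_\la\rangle$ and use \eqref{pq}, $AJ_\la=0$ and $\langle J,J+\Lambda J\rangle=0$. The result is
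\[
C_0\dot b=\la\langle\omega q,J_\la\rangle+\la\gamma\langle P,(J+\Lambda J)_\la\rangle+\la\langle f,J_\la\rangle .
\]
The $L^1(r\,dr)$ norms of $J_\la$ and $(\Lambda J)_\la$ are $O(\la^{-2})$. Hence the first two terms are $O((n^2+b\la n)/\la)=O(bn)$, and the third is $O(\|f\|_H/\la)$. By Cauchy-Schwarz, the third is also $O(\|f\|)$.
\endpf

\begin{lemma}\label{key}
There is a locally absolutely continuous function $Y\simeq X$ such that
\begin{equation}\label{Y}
\dot Y\le C\big(Y^2+b^4\la^2+\|f\|_H\big)\qquad\text{a.e.}
\end{equation}
\end{lemma}

We postpone the proof to Section \ref{seckey} and first close the bootstrap.

\bigskip
\noindent{\bf Proof of Proposition \ref{traj}.}\quad
Put $\ell(t)=\la(t)/\la(0)$. Let $[0,T)\subset[0,T^*)$ be the largest interval on which $\la(0)$ extends to a $C^1$ solution of \eqref{gauge} that satisfies \eqref{boot} and
\begin{equation}\label{boot2}
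b\ge\tfrac12b(0)\,\ell^{-1/10}.
\end{equation}
At $t=0$ these inequalities are strict by \eqref{init2}, and $\phi_r(1/\la(0),0)=k\la(0)+O(\ve)>0$. Since $\phi$ is $C^1$ for $r>0$, the implicit function theorem gives $T>0$.

\paragraph{Step 1. The speed $b$ decays slowly.}
On $[0,T)$, Lemma \ref{mod} gives $\dot\la\simeq b\la^2$. So $\ell$ increases, and $dt\simeq\ve^4b^{-1}\ell^{-2}d\ell$. By \eqref{boot2},
\[
\int_0^Tb^{-j}\,dt\les\ve^{3-j}\int_1^\infty\ell^{\frac{j+1}{10}-2}\,d\ell\les\ve^{3-j},\qquad 0\le j\le8 .
\]
Taking $j=0,2,8$, and using Cauchy-Schwarz with \eqref{stab}, we obtain
\begin{equation}\label{time}
T\les\ve^3,\qquad\int_0^Tb^{-1}\|f\|\,dt\les\ve^{3/2},\qquad\int_0^Tb^{-4}\|f\|\,dt<\infty .
\end{equation}
Since $n\les\ve^{1/2}\gamma$, \eqref{m3} gives $|\dot b|/b\le\gamma/10+C\|f\|/b$. Integration yields
\begin{equation}\label{slow}
b(s)\le\frac32\,b(t)\Big(\frac{\la(t)}{\la(s)}\Big)^{1/10},\qquad0\le s\le t<T .
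\end{equation}
The case $s=0$ improves the constant in \eqref{boot2} from $\frac12$ to $\frac23$.

\paragraph{Step 2. The error $X$ stays small.}
By \eqref{m1}, $\|p\|_H^2\les b^2\la^2\les\ve\dot\la$. So \eqref{E2} and \eqref{time} give
\[
\int_0^t\|f\|_H\,ds\les\big(\ve^3\cdot\ve\la(t)\big)^{1/2}\les\ell(t)^{1/2}.
\]
Since $Y\les\ve^{1/2}\gamma$, Lemma \ref{key} implies $\dot Y\le\gamma Y/10+Cb^3\dot\la+C\|f\|_H$. By Gronwall's inequality,
\[
X(t)\les\ell^{1/10}\big(X(0)+\ell^{1/2}\big)+\int_0^t\Big(\frac{\la(t)}{\la(s)}\Big)^{1/10}b(s)^3\dot\la(s)\,ds .
\]
By \eqref{slow}, the integral is at most $Cb(t)^3\int_0^{\la(t)}(\la(t)/x)^{2/5}dx\les b(t)^3\la(t)$. Using \eqref{init2} and $\ve^2\la_0\ge1$, we conclude that
\begin{equation}\label{Xbd}
X\les\big(\ve^2\ell^{-2/5}+b^3\big)\la .
\end{equation}
Now $\ve\ell^{-1/10}\les b$ by \eqref{boot2}. Thus \eqref{Xbd} gives $X\les b^2\la\les\ve b\la$, which improves \eqref{boot}. It also gives $X\les b^3\la$ when $\ell\ge\ve^{-10}$.

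\paragraph{Step 3. Continuation.}
Suppose $T<T^*$. By \eqref{m2}, the increasing function $\la$ has a finite limit $\la(T)$, and $\phi_r(1/\la(T),T)>0$. By Steps 1 and 2, the inequalities \eqref{boot} and \eqref{boot2} are strict at time $T$. The implicit function theorem then extends $\la$, with these inequalities, beyond $T$. This is a contradiction. Hence $T=T^*$, and the remaining assertions were proved in Steps 1 and 2.
\endpf

\section{Proof of the energy Lemma \ref{key}}\label{seckey}

Differentiate the second equation of \eqref{pq} in time, and use \eqref{AA} for both $\phi$ and $I_\la$. This gives the exact equation
\begin{equation}\label{wave}
q_{tt}+AA^*q=\frac{k\sin\phi}{r}(p^2-q^2)-\frac{2\omega q}{r}-A_\phi f ,
\end{equation}
with $\omega$ as in \eqref{omega}. Set
\[
\kappa=\frac{b\la J_\la^2}{r},\qquad \delta=n^2+\|f\|_H .
\]

\paragraph{Step 1. The system for the errors.}
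We claim that
\begin{equation}\label{lin}
W_t=Z+F_1,\qquad Z_t+AA^*W=2\kappa P+F_2,\qquad P_t=A^*W+F_3,
\end{equation}
with
\begin{equation}\label{F}
\|F_1\|_H+\|F_2\|+b\|F_3/r\|\les\delta .
\end{equation}
Insert \eqref{dec} in \eqref{pq} and \eqref{wave}. The leading terms cancel by \eqref{alg}, and we get \eqref{lin} with
\begin{align*}
F_1&=-2b\dot b\la\Phi_\la-b^2\la(\gamma-b\la)\Psi_\la,\\
F_2&=\frac{k\sin\phi-J_\la}{r}\,b\la J_\la\,(b\la J_\la+2P)+\frac{k\sin\phi}{r}(P^2-q^2)-\frac{2\omega q}{r}-A_\phi f-\partial_t(b^3\la^2\Psi_\la),\\
F_3&=\omega q+f-\dot b\la J_\la-b\la(\gamma-b\la)(J+\Lambda J)_\la .
\end{align*}
Since $b^2\la\le n$, \eqref{m3} gives
\begin{equation}\label{par}
b\la|\dot b|+b^2\la|\gamma-b\la|+b^3\la\gamma\les\delta .
\end{equation}
This bounds $\|F_1\|_H$. Together with $\|\omega q/r\|\les n^2$, it also bounds $b\|F_3/r\|$. For $F_2$ we use \eqref{m1} and $|k\sin\phi-J_\la|\le k|u|$. Its five terms have $L^2$ norms at most a constant times
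\[
n\cdot b\cdot b\la,\qquad \|P\|_H^2+\|q\|_H^2,\qquad n^2,\qquad\|f\|_H,\qquad b^2\la|\dot b|+b^3\la\gamma,
\]
respectively. Each of these is $O(\delta)$, and \eqref{F} follows.

\paragraph{Step 2. The corrected energy.}
Define
\[
\cE=\frac12\|Z\|^2+\frac12\|A^*W\|^2-2\langle\kappa P,W\rangle+(b^3\la)^2 .
\]
Since $r^2\kappa=b\,(rJ^2)_\la$, we have
\begin{equation}\label{kap}
\|r^2\kappa\|_\infty\les b,\qquad X\|r^2\kappa_t\|_\infty\les X(|\dot b|+b^2\la)\les\delta ,
\end{equation}
where the last step uses $X\le\min(b\la,n)$ and \eqref{par}. In particular, $|\langle\kappa P,W\rangle|\les b\|P/r\|\,\|W/r\|\les\ve X^2$. By \eqref{coer}, it follows that $\cE\simeq X^2$.

The operator $\partial_tA^*$ is multiplication by $-\gamma J_\la^2/r$. Thus \eqref{lin} gives
\begin{align*}
\frac12\frac{d}{dt}\big(\|Z\|^2+\|A^*W\|^2\big)&=\langle Z,2\kappa P+F_2\rangle+\langle A^*W,A^*F_1\rangle-\gamma\Big\langle A^*W,\frac{J_\la^2}{r}W\Big\rangle,\\
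\frac{d}{dt}\langle\kappa P,W\rangle&=\langle\kappa P,Z+F_1\rangle+\langle A^*W+F_3,\kappa W\rangle+\langle\kappa_tP,W\rangle .
\end{align*}
Both identities are valid for regular solutions. The first is the usual energy identity for a linear wave system with $(W,Z)\in C(\cH^1\times L^2)$ and sources in $L^1_{\rm loc}(\cH^1\times L^2)$. It applies because $AA^*-L_{k+1}=2k(\cos I_\la-1)/r^2$ is a potential of class $C^1(L^\infty)$. The second holds because $P,W\in C^1(L^2)$ and $\kappa\in C^1(L^\infty)$.

In $\dot\cE$ the terms $\langle\kappa P,Z\rangle$ cancel. By \eqref{F}, \eqref{par} and \eqref{kap}, the derivative of $(b^3\la)^2$ and every term containing $F_i$ or $\kappa_t$ are $O(X\delta)$. Therefore
\[
\dot\cE=-(\gamma+2b\la)\Big\langle A^*W,\frac{J_\la^2}{r}W\Big\rangle+O(X\delta).
\]
Here $\gamma+2b\la>0$. Since $r\partial_rJ_\la=kJ_\la\cos I_\la$, an integration by parts gives
\[
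\Big\langle A^*W,\frac{J_\la^2}{r}W\Big\rangle=\int_0^\infty J_\la^2\Big(WW_r+\frac{1+k\cos I_\la}{r}W^2\Big)dr=\int_0^\infty\frac{J_\la^2W^2}{r}\,dr\ge0 .
\]
Hence $\dot\cE\le CX\delta$. As $n^2\les X^2+b^4\la^2$, the function $Y=\sqrt{\cE}$ satisfies \eqref{Y}.
\endpf

\section{Blowup and its rate}

By Proposition \ref{traj}, $T^*$ is finite and $\la$ is increasing. Proposition \ref{local} and \eqref{m2} therefore give
\begin{equation}\label{blow}
\|\phi_r\|_\infty\simeq\la(t)\to\infty\qquad\text{as }t\to T^* .
\end{equation}
This is the singularity. It remains to estimate its rate, which we do with two choices of $R$ in \eqref{flux}.

\begin{lemma}\label{upper}
For $t$ close to $T^*$, we have $(T^*-t)\la(t)\les|\ln(T^*-t)|^{3/7}$.
\end{lemma}

\pf
By \eqref{out} and \eqref{blow}, $X\les b^3\la$ near $T^*$. Take
\[
R=b^{-2/3}\la^{-1},\qquad e(t)=\int_0^R(p^2+q^2)\,r\,dr .
\]
On $(0,R)$ the $L^2$ norm of $b\la J_\la$ is comparable to $b$, while those of $P$ and $q$ are $O(Rn)=O(b^{4/3})$. Hence $e\simeq b^2$.

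At $r=R$ we have $J_\la\les b^{2k/3}\le b^2$ and $\Phi_\la\les b^{4/3}$. So \eqref{dec} and \eqref{m1} give $|p|+|q|\les b^3\la$ there. Also, $|\dot R|\le R(\gamma+|\dot b|/b)\les1+R\|f\|/b$ by \eqref{m3}. Thus \eqref{flux} yields
\[
|\dot e|\les R(1+|\dot R|)\,b^6\la^2+b\|f\|\les b^{16/3}\la+b\|f\| .
\]
Consequently
\[
\Big|\frac{d}{dt}e^{-7/6}\Big|\les b^{-13/3}|\dot e|\les\frac{\dot\la}{\la}+b^{-4}\|f\| .
\]
The last term is integrable by \eqref{out}, so $b^{-7/3}\les\ln\la$ near $T^*$. Since $\dot\la\simeq b\la^2$, we obtain
\[
T^*-t\les\int_{\la(t)}^\infty\frac{(\ln x)^{3/7}}{x^2}\,dx\les\frac{(\ln\la(t))^{3/7}}{\la(t)} .
\]
In particular, $T^*-t\le\la^{-1/2}$ near $T^*$. Hence $\ln\la\le2|\ln(T^*-t)|$, and the lemma follows.
\endpf

\begin{lemma}\label{lower}
As $t\to T^*$, we have $(T^*-t)\la(t)\to\infty$.
\end{lemma}

\pf
Let $\psi=\pi-\phi$, which is bounded by \eqref{stab}. We will show that
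\begin{equation}\label{ray}
\psi\big(\rho(T^*-t),t\big)\to0\qquad\text{for each }\rho\in(0,1].
\end{equation}
This suffices. Indeed, $\psi\ge\pi/2-C\ve$ for $r\le1/\la$, so \eqref{ray} forces $\rho(T^*-t)>1/\la$ near $T^*$.

\paragraph{Step 1. On the light cone.}
Take $R=T^*-t$. Then \eqref{flux} and \eqref{stab} give $\int_0^{T^*}R(p-q)^2|_{r=R}\,dt<\infty$. In terms of $s=-\ln R$ and $\chi(s)=\psi(R,t)$, this says that
\[
\int^\infty(\chi_s-k\sin\chi)^2\,ds<\infty .
\]
The cross term is $2k(\cos\chi)_s$, whose integrals are bounded. Hence $\chi_s$ and $\sin\chi$ are square integrable, and so $\sin\chi\to0$. Moreover, $|\frac{d}{dt}\la^{-1}|\les\ve$ and \eqref{blow} give $\la R\gtrsim1/\ve$. With \eqref{stab} this shows $|\chi|\les\ve$. Thus $\chi\to0$.

\paragraph{Step 2. Inside the cone.}
Regard $\psi$ and $z=r^{1/2}\psi$ as functions of $\xi=T^*-t-r$ and $\eta=T^*-t+r$. By \eqref{sys},
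\[
4|z_{\xi\eta}|=|z_{tt}-z_{rr}|\les r^{-3/2}|\psi|+r^{1/2}|f| .
\]
For $0\le\sigma<1$ define
\[
m(\sigma)=\limsup_{\eta\to0}\ \sup_{0\le\xi\le\sigma\eta}|\psi(\xi,\eta)| .
\]
This function is bounded and nondecreasing, and $m(0)=0$ by Step 1. Fix $\sigma_0<1$ and allow constants to depend on it, so that $r\simeq\eta$ for $0\le\xi\le\sigma_0\eta$. Let $\sigma\le\sigma_0$, $0\le\xi\le\sigma\eta$ and $\eta<\eta_0<T^*$. Integration over $[0,\xi]\times[\eta,\eta_0]$ gives
\[
|z(\xi,\eta)|\le|z(0,\eta)|+|z(\xi,\eta_0)-z(0,\eta_0)|+C\int_0^\xi\!\!\int_\eta^{\eta_0}\big(r^{-3/2}|\psi|+r^{1/2}|f|\big)\,d\eta'd\xi' .
\]
For fixed $\eta_0$ the second term is $o(\eta^{1/2})$, because $z$ is $C^1$ near $(0,\eta_0)$. The rectangle lies in $\{t\ge T^*-\eta_0\}$, and its time slices have length at most $\xi$. So the contribution of $f$ is $O((\xi\eta_0)^{1/2})$, by Cauchy-Schwarz and \eqref{stab}. Divide by $\eta^{1/2}$ and substitute $(\xi',\eta')=(\eta x,\eta y)$. We get
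\[
m(\sigma)\les\eta_0^{1/2}+\limsup_{\eta\to0}\int_0^\sigma\!\!\int_1^{\eta_0/\eta}y^{-3/2}|\psi(\eta x,\eta y)|\,dy\,dx
\les\eta_0^{1/2}+\int_0^\sigma m(x)\,dx .
\]
The last step is the reverse Fatou lemma, which applies since $\psi$ is bounded. Let $\eta_0\to0$. Gronwall's inequality gives $m=0$ on $[0,\sigma_0]$. As $\sigma_0<1$ was arbitrary, \eqref{ray} follows.
\endpf

\noindent{\bf Proof of Theorems \ref{detail} and \ref{main}.}\quad
The bound on $T^*$ is in Proposition \ref{traj}, and $\|\phi_r\|_\infty\simeq\la$ is \eqref{m2}. Since $u_t=p-\gamma J_\la$ and $\|\gamma J_\la\|\les b\les\ve$, \eqref{stab} gives \eqref{rem}. Lemmas \ref{upper} and \ref{lower} give \eqref{rate}.

To arrange $\la(0)=\la_0$, replace $\la(t)$ by $c\la(t)$, where $c=\la_0/\la(0)=1+O(\ve)$. All conclusions persist, because $\|I_{c\la}-I_\la\|_H\les\ve$ and $\|\partial_tI_{c\la}\|\les\ve$. This proves Theorem \ref{detail}.

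For Theorem \ref{main}, take $u_0=0$ and any $\phi_1\in C_c^\infty(0,\infty)$ within distance $\ve$ of $b_0\la_0J_{\la_0}$ in $\cH^1$. By Remark \ref{smooth}, the solution is then smooth for $r>0$ and $t<T^*$.
\endpf

\begin{remark}\label{const}
The constant in \eqref{rem} cannot be $1$, for any $C^1$ scale that satisfies \eqref{rate}. Take $u_0=g_0=0$. Since $\frac{d}{dt}(\|p\|^2+\|q\|^2)=2\langle p,f\rangle$ and $T^*\les\ve^3$, we have $\|p\|^2+\|q\|^2=C_0b_0^2+O(\ve^3)$ throughout. Since $\la^{-1}=o(T^*-t)$, the mean value theorem gives a sequence of times along which $\|p-u_t\|=\|\partial_tI_\la\|\to0$. Also $\|q\|^2\le(1+k^2)\|u\|_H^2$. Along that sequence, the integral in \eqref{rem} is eventually at least $C_0^3\ve^2/(\pi^2(1+k^2))-O(\ve^3)$. This exceeds $2\ve^2$, because $C_0=2\pi/\sin(\pi/k)>2k$.
\end{remark}

\begin{appendices}
\section{Local existence and continuation}

\noindent{\bf Proof of Proposition \ref{local}.}\quad
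For $w=\phi-I$, the system \eqref{sys} reads
\[
h_t+L_1h=w_t,\qquad w_{tt}+L_kw=\mathcal N(w)-w_t-h_t,
\]
where
\[
\mathcal N(w)=2k^2w\int_0^1a_s^2\,ds,\qquad a_s=\frac{\sin(I+sw)}{r}.
\]
We have $|a_s|+|r\partial_ra_s|\les1+\|w_r\|_\infty$, and therefore
\begin{equation}\label{tame}
\|\mathcal N(w)\|_{\cH^1}\les(1+\|w_r\|_\infty)^2\|w\|_{\cH^1}.
\end{equation}
The norm of $\cH^2$ controls $w$, $w/r$ and $w_r$ in $L^\infty$. So the same computation, applied to the derivatives of $a_s$ with respect to $w$, shows that $\mathcal N:\cH^2\to\cH^1$ is smooth, and Lipschitz on bounded sets.

Given $w$ in a ball of $C([0,\tau];\cH^2)\cap C^1([0,\tau];\cH^1)$, with $\tau\le1$, solve first the heat equation and then the linear wave equation. By \eqref{heat}, the source $\mathcal N(w)-w_t-h_t$, as a function of $w$ with values in $L^1(0,\tau;\cH^1)$, has size and Lipschitz constant at most $K\tau^{1/2}$. Here $K$ depends only on the ball and on the norm of the data. The energy estimate for $\partial_t^2+L_k$ in $\cH^2\times\cH^1$ then gives a contraction for small $\tau$. We obtain a unique regular solution, on a time interval that depends only on the norm of the data.

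Suppose that $T^*<\infty$ and that $\|\phi_r\|_\infty$ stays bounded. Let $y(t)$ be the squared norm of $(w,w_t,h)$ in $\cH^2\times\cH^1\times D(L_1)$. The same linear estimates and \eqref{tame} give $y(t)\le K'+K'\int_0^ty\,ds$ on $[0,T^*)$ for some $K'$. So $y$ is bounded and the solution extends past $T^*$, a contradiction.
\endpf

\begin{remark}\label{smooth}
Suppose $v_0=0$, $\phi_0=I_{\la_0}$ and $\phi_1\in C_c^\infty(0,\infty)$. Then all time derivatives of $(h,\phi)$ at $t=0$, computed from \eqref{sys}, belong to $C_c^\infty(0,\infty)$. Since $\mathcal N$ is smooth, we may differentiate the system repeatedly in $t$. Each derivative solves a linear system of the above type, and is regular on $[0,T^*)$. For $r>0$ the equations express $h_{rr}$ and $\phi_{rr}$ through time derivatives and lower order terms. Hence the solution is smooth on $(0,\infty)\times[0,T^*)$.
\end{remark}
\end{appendices}

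\begin{thebibliography}{99}

\bibitem{BKT} I. Bejenaru, J. Krieger and D. Tataru, A codimension two stable manifold of near soliton equivariant wave maps, {\it Anal. PDE} 6 (2013), 829--857.

\bibitem{BT} I. Bejenaru and D. Tataru, Near soliton evolution for equivariant Schr\"odinger maps in two spatial dimensions, {\it Mem. Amer. Math. Soc.} 228 (2014).

\bibitem{CHL} G. Chen, T. Huang and W. Liu, Poiseuille flow of nematic liquid crystals via the full Ericksen-Leslie model, {\it Arch. Ration. Mech. Anal.} 236 (2020), 839--891.

\bibitem{CHX} G. Chen, T. Huang and X. Xu, Singularity formation for full Ericksen-Leslie system of nematic liquid crystal flows in dimension two, arXiv:2305.03904.

\bibitem{CHXZ} G. Chen, T. Huang, X. Xu and Q. Zhang, Poiseuille flow of hyperbolic Ericksen-Leslie system in dimension two, arXiv:2506.01223.

\bibitem{CT} D. Christodoulou and A. S. Tahvildar-Zadeh, On the regularity of spherically symmetric wave maps, {\it Comm. Pure Appl. Math.} 46 (1993), 1041--1091.

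\bibitem{Co} M. J. Colbrook, Harmonic spheres and singularities of critical wave maps, arXiv:2612.25611.

\bibitem{Er} J. L. Ericksen, Hydrostatic theory of liquid crystals, {\it Arch. Ration. Mech. Anal.} 9 (1962), 371--378.

\bibitem{JYZ} J. Jendrej, Y. Yin and L. Zhao, Nonexistence of blow-up solutions with smooth radiation for energy-critical equivariant wave maps, arXiv:2607.04952.

\bibitem{JL} N. Jiang and Y.-L. Luo, On well-posedness of Ericksen-Leslie's hyperbolic incompressible liquid crystal model, {\it SIAM J. Math. Anal.} 51 (2019), 403--434.

\bibitem{Kim} K. Kim, Sharp universal rate for stable blow-up of corotational wave maps, arXiv:2202.11150.

\bibitem{KST} J. Krieger, W. Schlag and D. Tataru, Renormalization and blow up for charge one equivariant critical wave maps, {\it Invent. Math.} 171 (2008), 543--615.

\bibitem{Le} F. M. Leslie, Some constitutive equations for liquid crystals, {\it Arch. Ration. Mech. Anal.} 28 (1968), 265--283.

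\bibitem{RR} P. Rapha\"el and I. Rodnianski, Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang-Mills problems, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} 115 (2012), 1--122.

\bibitem{RS} I. Rodnianski and J. Sterbenz, On the formation of singularities in the critical $O(3)$ $\sigma$-model, {\it Ann. of Math.} 172 (2010), 187--242.

\bibitem{ST} J. Shatah and A. S. Tahvildar-Zadeh, Regularity of harmonic maps from the Minkowski space into rotationally symmetric manifolds, {\it Comm. Pure Appl. Math.} 45 (1992), 947--971.

\bibitem{St} M. Struwe, Equivariant wave maps in two space dimensions, {\it Comm. Pure Appl. Math.} 56 (2003), 815--823.

\end{thebibliography}

\end{document}
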